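# Closed Orbits of Symmetric Subgroups on Flag Varieties: A Short Proof of Wyser's Formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wyser found explicit formulas for the torus-equivariant classes of the closed $K$-orbits on $G/B$, for all classical symmetric pairs $(G,K)$. We prove them by a single argument. One polynomial serves all the closed orbits of a given pair, and the sign attached to each orbit is found by evaluating that polynomial at one point. The determinantal cases, which rested on an identity of Fulton, follow by exhibiting a null vector. We also correct one of the formulas in type $D$.

**Index words:** Equivariant cohomology, Flag variety, Symmetric subgroup, Closed orbit, Hurwitz determinant

## 1. Introduction and Preliminaries

Let $G$ be one of the complex groups $SL(N)$, $SO(2n+1)$, $Sp(2n)$, $SO(2n)$. Let $K=G^\theta$ be the fixed subgroup of an involution $\theta$, and choose a maximal torus $S$ of $K$. There are finitely many $K$-orbits on the flag variety $G/B$, and the closure of each has a class in $H_S^*(G/B)$. Divided difference operators recover all these classes from those of the closed orbits, much as they recover the Schubert classes from the class of a point. The main result of Wyser's thesis [Wy12] is an explicit formula for every closed orbit, stated below as Theorem 1.1.

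The model for this problem is the class of the diagonal in a flag bundle. Fulton [Fu96] gave formulas for it in the classical types, and Graham [Gr97] showed how to recognize such a formula from its values at torus fixed points. Wyser applied Graham's method to ten families of pairs, one at a time. For each family he lists the normal weights at an arbitrary fixed point of an arbitrary closed orbit, counts the negative ones, and compares the result with the proposed polynomial. When $K=GL(n)$, the comparison is an identity quoted from [Fu96].

The journal versions [Wy13, Wy16] also use localization, as does [WY17]. For the orthogonal and symplectic subgroups of $GL(N)$, Marberg and Pawlowski [MP20] derive product formulas from varieties of matrices. Their recent paper [MP26] gives representatives in ordinary cohomology in all classical types, starting from Brion's Schubert expansion.

We keep the localization theorem, and the polynomials we use are those of Wyser and Fulton. The proof is shortened in two steps.

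First, the normal bundle of a closed orbit is homogeneous, so only one fixed point need be examined. At that point the product of the normal weights is known up to sign, and it is positive on a known vector. This gives Proposition 1.3, which treats all pairs and all closed orbits at once, whether or not $K$ is connected. It removes the sign analysis at the other fixed points, the checks that a formula is independent of the orbit representative, and the use of the Richardson–Springer map.

Second, what remains is to show that one polynomial per pair vanishes at certain points. These polynomials are built from three basic ones, $R$, $F$ and $H$. The first vanishes by inspection, the second by summing an inequality, and the third because its matrix has a null vector.

Section 2 treats type $A$, and Section 3 treats types $BCD$, completing the proof. Section 4 extends the null vector argument to arbitrary symmetric pairs. Appendix A gives a short proof, by a known method, of the theorem of [Wy12] comparing orbits in types $BCD$ with orbits in type $A$. We do not revisit the weak orders or the degeneracy loci discussed in the thesis.

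### 1.1 Notation

Throughout, $L$ denotes either $K$ or its identity component $K^0$. We assume $L\ne G$, and $n\ge2$ in type $D$. Whenever $p$ and $q$ appear, $p+q=n$.

Let $T\supseteq S$ be a $\theta$-stable maximal torus of $G$. We use the standard coordinates $z_i$ on $\mathfrak t$. The positive roots are $z_i-z_j$ $(i<j)$ in type $A$. In the other types they are $z_i\pm z_j$ $(i<j)$, together with $z_i$ in type $B$ and $2z_i$ in type $C$. As in [Wy12], the roots of $B$ are the negative ones.

The Weyl group $W$ consists of permutations or signed permutations. It acts by $(wz)_j=z_{w^{-1}(j)}$, where $z_{-i}=-z_i$. We write $|w|$ for the underlying permutation of $w$.

We have $\mathfrak s=\mathfrak t$, with two exceptions:

- If $K=SO(N)$ or $Sp(N)$ in $SL(N)$, then $\mathfrak s=\{x: x_i+x_{N+1-i}=0\text{ for all }i\}$.
- If $K=S(O(2p+1)\times O(2q-1))$, then $\mathfrak s=\{x:x_{p+1}=0\}$.

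In every case $\mathfrak s$ contains regular elements of $\mathfrak t$. Hence $T=Z_G(S)$, the group $N_L(S)$ maps onto a subgroup $W_L$ of $W$, and the $S$-fixed points of $G/B$ are the points $wB$ with $w\in W$.

Let $\lambda\in\mathfrak t$ be half the sum of the positive coroots. Its entries decrease strictly. In type $A$ they satisfy $\lambda_i+\lambda_{N+1-i}=0$. In types $B$ and $C$ we have $\lambda_n>0$, and in type $D$ we have $\lambda_n=0$.

### 1.2 The formulas

For $x\in\mathfrak s$ and $z\in\mathfrak t$, define
$$
R=\prod_{i\le p<j}(x_i-z_j),\qquad
R_2=\prod_{i\le p<j}(x_i^2-z_j^2),\qquad
\pi_m=\tfrac12(x_1\cdots x_m+z_1\cdots z_m),
$$
$$
F(z_1,\dots,z_{2n})=\prod_{\substack{i<j\\ i+j\le 2n}}(z_i+z_j),\qquad
H=\det(c_{n+j-2i})_{1\le i,j\le n-1}.
$$
Here $c_k=\frac12(e_k(x)+e_k(z))$, and $e_k$ is the $k$th elementary symmetric polynomial. If $z$ has $2n+1$ entries, then $\hat z$ denotes $z$ with its middle entry deleted.

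One case needs a variant of $R_2$. Put $\xi=x_1\cdots x_p$ and $\eta=z_{p+1}\cdots z_n$. We can write $R_2$ as a polynomial in the elementary symmetric functions of $x_1^2,\dots,x_p^2$ and those of $z_{p+1}^2,\dots,z_n^2$. It vanishes when $\xi^2=\eta^2=0$. So $R_2=\xi^2U+\eta^2U'$, where $U$ and $U'$ are polynomials in the same functions. Set
$$
R_2^+=\xi\,\pi_p\,U+\eta\,\pi_p'\,U',\qquad \pi_p'=\tfrac12(x_{p+1}\cdots x_n+z_{p+1}\cdots z_n).
$$

For $w\in W$, define
$$
l_p(w)=\#\{a<b:|w(b)|\le p<|w(a)|\},\qquad
f_m(w)=\#\{a:-m\le w(a)<0\},\qquad
g(w)=\sum_{w(a)<0}(n-a).
$$
Let $s_n$ be the transposition $(n,n+1)$.

As usual, $x_i\in H_S^2(G/B)$ denotes the class pulled back from a point, and $y_i$ denotes the equivariant first Chern class of the line bundle $G\times^B\mathbb C_{z_i}$. Coefficients are complex.

**Theorem 1.1.** *The closed $L$-orbits on $G/B$ are the orbits $L\cdot wB$, where $w=1$ in cases A2 and A4, $w\in\{1,s_n\}$ in case A3, $w(n)=p+1$ in case D4, and $w\in W$ is arbitrary in the other cases. The fixed points of such an orbit are indexed by $W_Lw$, and*
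$$
[L\cdot wB]=(-1)^{\nu(w)}\,P(x,wy),
$$
*with $P$ and $\nu$ as follows.*

| Case | $G$ | $L$ | $P(x,z)$ | $\nu(w)$ |
|---|---|---|---|---|
| A1 | $SL(n)$ | $S(GL(p)\times GL(q))$ | $R$ | $l_p(w)$ |
| A2 | $SL(2n)$ | $Sp(2n)$ | $F(z)$ | $0$ |
| A3 | $SL(2n)$ | $SO(2n)$ | $2^n\pi_nF(z)$ | $0$ for $w=1$; $1$ for $w=s_n$ |
| A4 | $SL(2n+1)$ | $SO(2n+1)$ | $(-2)^nF(\hat z)\prod_{i\ne n+1}(z_i+z_{n+1})$ | $0$ |
| B1 | $SO(2n+1)$ | $S(O(2p)\times O(2q+1))$ | $z_1\cdots z_pR_2$ | $l_p(w)+f_p(w)$ |
| B2 | $SO(2n+1)$ | $SO(2p)\times SO(2q+1)$ | $\pi_pR_2$ | $l_p(w)+f_p(w)$ |
| C1 | $Sp(2n)$ | $Sp(2p)\times Sp(2q)$ | $R_2$ | $l_p(w)$ |
| C2 | $Sp(2n)$ | $GL(n)$ | $2^n\pi_nH$ | $f_n(w)+g(w)$ |
| D1 | $SO(2n)$ | $S(O(2p)\times O(2q))$ | $R_2$ | $l_p(w)$ |
| D2 | $SO(2n)$ | $SO(2p)\times SO(2q)$ | $R_2^+$ | $l_p(w)$ |
| D3 | $SO(2n)$ | $GL(n)$ | $H$ | $g(w)$ |
| D4 | $SO(2n)$ | $S(O(2p+1)\times O(2q-1))$ or its identity component | $\prod_{i\ne p+1}z_i\prod_{i\le p,\ j>p+1}(x_i^2-z_j^2)$ | $l_p(w)$ |

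The $K^0$-orbits in types $B$ and $D$ are the orbits of the symmetric subgroup of the spin group considered in [Wy12]. Substituting $z_j=y_{w^{-1}(j)}$ gives the formulas of Chapters 2–5 there, after small rewritings noted below. There is one exception.

**Remark 1.2.** In [Wy12, §5.1], the polynomial of case D1 is assigned to each of the two components of a closed $K$-orbit, and twice that polynomial to the whole orbit. This cannot be right. If $u$ changes the signs of coordinates $1$ and $p+1$, then $R_2(x,y)$ has nonzero restriction at $uB$, although $uB\notin K^0\cdot B$. Cases D1 and D2 are the corrected statements. The example worked out in that section agrees with D1.

### 1.3 The localization theorem

We use three standard facts about equivariant cohomology (see [Br98] or [AF]).

1. A class in $H_S^*(G/B)$ is determined by its restrictions to the fixed points.
2. A polynomial $\varphi(x,y)$ restricts at $uB$ to the polynomial $\varphi(x,u^{-1}x)$ on $\mathfrak s$.
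3. The class of a smooth closed $S$-stable subvariety restricts, at a fixed point on it, to the product of the normal weights. It restricts to zero at the other fixed points.

### 1.4 Closed orbits

The nonzero weights of $S$ on $\mathfrak g/\mathfrak k$, counted with multiplicity, come in pairs $\pm\chi$. Call a polynomial $P(x,z)$ on $\mathfrak s\times\mathfrak t$ an **indicator** for $L$ if:

- **(a)** $P(vx,z)=P(x,z)$ for $v\in W_L$;
- **(b)** $E(x):=P(x,x)$ is, up to sign, the product of one weight from each pair;
- **(c)** $P(x,ux)=0$ for $u\in W\setminus W_L$.

**Proposition 1.3.** *The closed $L$-orbits are the orbits $Q=L\cdot wB$ with $w\lambda\in\mathfrak s$. The fixed points of $Q$ are indexed by $W_Lw$. If $P$ is an indicator, then*
$$
[Q]=\varepsilon\,P(x,wy),\qquad\text{where $\varepsilon$ is the sign of the real number }E(w\lambda).
$$

*Proof.* Every closed orbit contains an $S$-fixed point $wB$, by Borel's fixed point theorem. Put $\mu=w\lambda$. The Borel subalgebra $\mathfrak b_w$ fixing $wB$ is spanned by $\mathfrak t$ and the root vectors $X_\alpha$ with $\alpha(\mu)<0$. The orbit of $wB$ is closed exactly when $\mathfrak k\cap\mathfrak b_w$ is a Borel subalgebra of $\mathfrak k$. This holds if $\mu\in\mathfrak s$, since $\mu$ is regular.

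Conversely, suppose that it holds, and let $\theta\alpha\ne\alpha$. The vectors $X_{\pm\alpha}+\theta X_{\pm\alpha}$ are opposite root vectors of $\mathfrak k$, so one of them lies in $\mathfrak b_w$. Hence $\alpha$ and $\theta\alpha$ have the same sign on $\mu$. Thus $\theta$ preserves the positive system defined by $\mu$. It therefore fixes $\mu$, which is half the sum of the coroots of that system, and so $\mu\in\mathfrak s$.

If $lwB$ is $S$-fixed, with $l\in L$, then $S$ and $lSl^{-1}$ are maximal tori of its stabilizer in $L$. They are conjugate in that stabilizer, so we may take $l\in N_L(S)$. Thus the fixed points of $Q$ are the points $vwB$ with $v\in W_L$.

Now we compute the class. The normal space to $Q$ at $wB$ is $\mathfrak g/(\mathfrak k+\mathfrak b_w)$. Its weights are the weights of $\mathfrak g/\mathfrak k$ that are positive on $\mu$, one from each pair. Their product is $\pm E(x)$ by (b), and it is positive at $\mu$, so it equals $\varepsilon E(x)$. Translating by $v\in W_L$ shows that the product of the normal weights at $vwB$ is $\varepsilon E(v^{-1}x)$.

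On the other hand, $P(x,wy)$ restricts at $uwB$ to $P(x,u^{-1}x)$. By (a) this is $E(u^{-1}x)$ if $u\in W_L$, and by (c) it is zero otherwise. So $[Q]$ and $\varepsilon P(x,wy)$ have the same restrictions. ∎

It remains to check that the polynomials in the table are indicators, and to read off the sign of $E(w\lambda)$. Condition (a) is immediate in every case from the description of $W_L$. In checking (c), we take $x$ generic in $\mathfrak s$ and write $z=ux$.

## 2. Examples in Type $A$

### 2.1 $K\cong S(GL(p)\times GL(q))$

Here $W_L=S_p\times S_q$. The weights of $\mathfrak g/\mathfrak k$ are $\pm(x_i-x_j)$ for $i\le p<j$, which gives (b). If $u\notin W_L$, then some $z_j$ with $j>p$ equals some $x_i$ with $i\le p$. Then $R=0$, which gives (c).

At $w\lambda$, the factor $x_{w(b)}-x_{w(a)}$ of $E$ takes the value $\lambda_b-\lambda_a$. This is negative exactly when $a<b$. So $\varepsilon=(-1)^{l_p(w)}$.

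### 2.2 $K\cong Sp(2n)$, $SO(2n)$, $SO(2n+1)$

The elements of $W$ preserving $\mathfrak s$ act on it as the signed permutations of $x_1,\dots,x_n$. In cases A2 and A4 they form $W_L$. In case A3, $W_L$ consists of those with an even number of sign changes, and $s_n$ represents the other coset. An element of $W$ preserves $\mathfrak s$ as soon as it carries one regular element of $\mathfrak s$ into $\mathfrak s$. Applying this to $\lambda$ gives the stated list of closed orbits.

Up to a trivial summand, $\mathfrak g/\mathfrak k$ is the exterior square of the standard representation in case A2, and its symmetric square in cases A3 and A4. Its nonzero weights are therefore $\pm x_i\pm x_j$ $(i<j\le n)$, together with $\pm2x_i$ in cases A3 and A4, and $\pm x_i$ in case A4. Put $D=\prod_{i<j\le n}(x_i^2-x_j^2)$. In the three cases, $P(x,x)$ equals
$$
D,\qquad 2^nx_1\cdots x_nD,\qquad 2^nx_1^2\cdots x_n^2D.
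$$
This gives (b). It also gives $E(\lambda)>0$, and $E(s_n\lambda)<0$ in case A3.

**Lemma 2.1.** *Let $z_1,\dots,z_{2n}$ be distinct nonzero numbers forming a set stable under negation. If $F(z)\ne0$, then $z_i+z_{2n+1-i}=0$ for all $i$.*

*Proof.* Define a permutation $\sigma$ by $z_{\sigma(i)}=-z_i$. It has no fixed points, so $F(z)\ne0$ forces $i+\sigma(i)\ge2n+1$ for every $i$. Summed over $i$, both sides give $2n(2n+1)$. Hence equality holds throughout. ∎

The lemma is exactly (c) in case A2. In case A3 it leaves only the elements with an odd number of sign changes, and for these $\pi_n=0$. In case A4, if $z_{n+1}\ne0$, then $-z_{n+1}$ is another entry of $z$, so $\prod_{i\ne n+1}(z_i+z_{n+1})=0$. If $z_{n+1}=0$, the lemma applies to $\hat z$. This proves Theorem 1.1 in type $A$.

To compare with [Wy12] in case A3, note that $F(s_ny)=F(y)$. By the lemma, $(y_n+y_{n+1})F(y)$ represents zero. So the class of $L\cdot s_nB$ can be written as $-2^{n-1}(x_1\cdots x_n-y_1\cdots y_n)F(y)$.

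## 3. Examples in Types $B$, $C$ and $D$

### 3.1 $K\cong Sp(2p)\times Sp(2q)$ and $K\cong S(O(a)\times O(b))$

Here $\mathfrak g/\mathfrak k$ is the tensor product of the standard representations of the two factors.

*Cases B1, C1, D1.* The nonzero weights are $\pm x_i\pm x_j$ $(i\le p<j)$, together with $\pm x_i$ $(i\le p)$ in type $B$. This gives (b). The group $W_L$ consists of the $u\in W$ with $|u|\in S_p\times S_q$. For any other $u$, a factor of $R_2$ vanishes.

*Cases B2, D2.* Now $W_L$ is the subgroup of the previous group that makes an even number of sign changes on the first $p$ coordinates. On the other coset $\pi_p=0$, while $\pi_p(x,x)=x_1\cdots x_p$. This settles B2.

In type $D$, every $z=ux$ satisfies $z_1\cdots z_n=x_1\cdots x_n$, which says that $\xi\pi_p'=\eta\pi_p$. Hence
$$
\xi R_2^+=\pi_p(\xi^2U+\eta^2U')=\pi_pR_2\qquad\text{at }z=ux.
$$
Since $\xi\ne0$, conditions (b) and (c) for D2 follow in the same way.

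*Case D4.* The nonzero weights are $\pm x_i\pm x_j$ $(i\le p,\ j>p+1)$ and $\pm x_i$ $(i\ne p+1)$, which gives (b). For either choice of $L$, the group $W_L$ consists of the $u\in W$ with $|u|\in S_p\times S_1\times S_{q-1}$. If $z_{p+1}\ne0$, then another entry of $z$ is zero, and the first product in $P$ vanishes. If $z_{p+1}=0$ and $u\notin W_L$, the second product vanishes.

*Signs.* As in Section 2.1, exactly $l_p(w)$ factors of $R_2(w\lambda,w\lambda)$ are negative. In type $B$, exactly $f_p(w)$ of the first $p$ entries of $w\lambda$ are negative. This gives $\nu(w)$ outside case D4. In case B1 one may also rewrite $(-1)^{f_p(w)}z_1\cdots z_p$, at $z=wy$, as $y_{|w|^{-1}(1)}\cdots y_{|w|^{-1}(p)}$.

In case D4, $w\lambda\in\mathfrak s$ means $w(n)=\pm(p+1)$. Multiplying by an element of $W_L$, we may assume $w(n)=p+1$. Since $w$ changes an even number of signs, the first product in $P(x,wy)$ is then $y_1\cdots y_{n-1}$, which is positive at $y=\lambda$. The second product in $E(w\lambda)$ has $l_p(w)$ negative factors, because $p+1$ occupies the last position of $w$.

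### 3.2 $K\cong GL(n)$

Here $W_L=S_n$. The weights of $\mathfrak g/\mathfrak k$ are $\pm(x_i+x_j)$, with $i\le j$ in type $C$ and $i<j$ in type $D$. The following lemma is the identity of Fulton [Fu96] used in [Wy12]; we prove it directly. The matrix of $H$ is a Hurwitz matrix, and part (1) is the classical formula of Orlando.

**Lemma 3.1.**

1. *$H(x,x)=\prod_{i<j}(x_i+x_j)$.*
2. *Let $z$ be a signed permutation of $x$ with $z_1\cdots z_n=x_1\cdots x_n$. If $z$ is not a permutation of $x$, then $H(x,z)=0$.*

*Proof.* (1) Let $\delta=(n-1,\dots,1,0)$, a self-conjugate partition. By the dual Jacobi–Trudi identity [Ma95, I.(3.5)], $H(x,x)=\det(e_{\delta_i-i+j}(x))$ is the Schur polynomial $s_\delta(x)$. As a quotient of alternants, this is $\prod_{i<j}(x_i^2-x_j^2)/\prod_{i<j}(x_i-x_j)$.

(2) Write
$$
\prod_i(1+x_it)=c(t)+d(t),\qquad \prod_i(1+z_it)=c(t)-d(t),
$$
so that $c(t)=\sum c_kt^k$. By hypothesis, $d(t)=\sum d_kt^k$ is nonzero and $d_0=d_n=0$. The equality $\prod(1-x_i^2t^2)=\prod(1-z_i^2t^2)$ becomes
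$$
c(t)d(-t)+c(-t)d(t)=0.
$$
Taking the coefficient of $t^{2(n-i)}$ gives
$$
\sum_{j=1}^{n-1}c_{n+j-2i}\,(-1)^{n-j}d_{n-j}=0\qquad(1\le i\le n-1).
$$
So the matrix of $H$ has a nonzero null vector. ∎

Part (1) gives (b) in both cases. Part (2) gives (c) when $u$ changes an even number of signs. If $u$ changes an odd number, we are in type $C$ and $\pi_n=0$.

Each factor $x_i+x_j$ of $E$ with $i<j$ takes a value $\pm\lambda_a\pm\lambda_b$ at $w\lambda$, where $a<b$. This value has the sign of $w(a)$, so $g(w)$ of these factors are negative. In type $C$, the factors $2x_i$ contribute $f_n(w)$ more. This completes the proof of Theorem 1.1. ∎

In case C2, [Wy12] uses the $n\times n$ determinant $\det(2c_{n+1+j-2i})$. Its first row is $(2\pi_n,0,\dots,0)$, so it equals $2^n\pi_nH$.

### 3.3 Example

For $(Sp(4),GL(2))$ we have
$$
P=(x_1x_2+z_1z_2)(x_1+x_2+z_1+z_2),\qquad E=4x_1x_2(x_1+x_2).
$$
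Let $w$ change the sign of the second coordinate. Then $w\lambda=(\frac32,-\frac12)$, where $E$ is negative. Hence
$$
[K\cdot wB]=-(x_1x_2-y_1y_2)(x_1+x_2+y_1-y_2).
$$
This is the entry for the clan $(+,-,+,-)$ in the table for this pair in [Wy12].

## 4. Notes on Other Types

This section is not needed for Theorem 1.1. It shows that the null vector in Lemma 3.1 is an instance of a general construction.

Let $(G,K)$ be any symmetric pair with $G$ semisimple of rank $r$, and let $L=K^0$. The centralizer $T=Z_G(S)$ is still a maximal torus [Sp85], and the proof of Proposition 1.3 applies unchanged.

Let $\phi:\mathfrak t\to\mathbb C^r$ be a system of basic invariants of $W$. Let $\psi:\mathfrak t\to\mathbb C^r$ consist of basic invariants of $W_L$, composed with a linear projection $\mathfrak t\to\mathfrak s$, followed by linear coordinates on $\mathfrak t/\mathfrak s$.

**Proposition 4.1.** *There is an $r\times r$ matrix $M(x,z)$ of polynomials on $\mathfrak s\times\mathfrak t$, invariant under $W_L$ in $x$, such that*
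$$
\phi(z)-\phi(x)=M(x,z)\,\bigl(\psi(z)-\psi(x)\bigr).
$$
*A constant multiple of $\det M$ is an indicator.*

*Proof.* Modulo the linear forms vanishing on $\mathfrak s$, each component of $\phi$ is a polynomial in the basic invariants of $W_L$. This gives $M$, with entries polynomial in $\psi(x)$ and $z$.

If $x\in\mathfrak s$ is regular and $z=ux$ with $u\notin W_L$, then $\psi(z)-\psi(x)$ is a nonzero null vector of $M$. This gives (c).

Differentiating in $z$ at $z=x$ shows that $\det M(x,x)$ is the Jacobian of $\phi$ divided by that of $\psi$. Up to nonzero constants, these Jacobians are the products of the positive roots of $G$ and of $L$, respectively [Hu90, §3.13]. This gives (b) after scaling. ∎

Determinants of this kind are classical in the theory of complete intersections; see [SS75].

## Appendix A. Orbits in types $BCD$ as intersections

The thesis also proves that each $K$-orbit in types $BCD$ is cut out by a single orbit in type $A$ [Wy12, §1.5 and Appendix A]. Its proof is a case-by-case count. For completeness we give a direct one. The square root argument is not new; see Ohta [Oh08], Nishiyama [Ni14], and Fresse–Nishiyama [FN20].

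Let $G=SO(m)$ or $Sp(m)$, and write $g^*$ for the adjoint of $g$ with respect to the defining form. Then $X=G/B$ is the variety of complete flags $V_\bullet$ with $V_i^\perp=V_{m-i}$, or one of its two components in type $D$. For each pair above, $K=G\cap K'$, where $K'\cong GL(a)\times GL(b)$ is the centralizer in $GL(m)$ of an involution $\tau$ with $\tau^*=\pm\tau$. In particular, $K'$ is stable under $g\mapsto g^*$.

**Theorem A.1.** *Every nonempty intersection of a $K'$-orbit with $X$ is a single $K$-orbit.*

*Proof.* Suppose that $g\in K'$ and that $V_\bullet$ and $gV_\bullet$ both lie in $X$. Then
$$
gV_{m-i}=(gV_i)^\perp=(g^*)^{-1}V_{m-i},
$$
so $h=g^*g\in K'$ fixes $V_\bullet$.

By Hermite interpolation at its eigenvalues, $h$ has a square root $s$ that is a polynomial in $h$. Like $h$, the matrix $s$ is self-adjoint, lies in $K'$, and fixes $V_\bullet$. Hence $k=gs^{-1}\in K'$ satisfies $k^*k=1$ and $kV_\bullet=gV_\bullet$.

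In type $C$ this already gives $k\in K$. In type $B$, one of $\pm k$ lies in $K$, and both act alike on flags. In type $D$, isometries of determinant $-1$ exchange the two components of the variety of isotropic flags, so $\det k=1$ and $k\in K$. ∎

## References

[AF] D. Anderson and W. Fulton, *Equivariant Cohomology in Algebraic Geometry*, Cambridge University Press.

[Br98] M. Brion, Equivariant cohomology and equivariant intersection theory, in *Representation Theories and Algebraic Geometry*, Kluwer, 1998, 1–37.

[FN20] L. Fresse and K. Nishiyama, Orbit embedding for double flag varieties and Steinberg map, arXiv:2009.02698.

[Fu96] W. Fulton, Schubert varieties in flag bundles for the classical groups, *Israel Math. Conf. Proc.* 9 (1996), 241–262.

[Gr97] W. Graham, The class of the diagonal in flag bundles, *J. Differential Geom.* 45 (1997), 471–487.

[Hu90] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

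[Ma95] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[MP20] E. Marberg and B. Pawlowski, K-theory formulas for orthogonal and symplectic orbit closures, arXiv:1906.00907.

[MP26] E. Marberg and B. Pawlowski, Schubert polynomials and weak order for classical symmetric pairs, arXiv:2612.44273.

[Ni14] K. Nishiyama, Enhanced orbit embedding, arXiv:1410.2336.

[Oh08] T. Ohta, An inclusion between sets of orbits and surjectivity of the restriction map of rings of invariants, *Hokkaido Math. J.* 37 (2008), 437–454.

[SS75] G. Scheja and U. Storch, Über Spurfunktionen bei vollständigen Durchschnitten, *J. Reine Angew. Math.* 278/279 (1975), 174–190.

[Sp85] T. A. Springer, Some results on algebraic groups with involutions, *Adv. Stud. Pure Math.* 6 (1985), 525–543.

[Wy12] B. J. Wyser, *Symmetric subgroup orbit closures on flag varieties: Their equivariant geometry, combinatorics, and connections with degeneracy loci*, Ph.D. thesis, University of Georgia, 2012, arXiv:1201.4397.

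[Wy13] B. J. Wyser, $K$-orbit closures on $G/B$ as universal degeneracy loci for flagged vector bundles with symmetric or skew-symmetric bilinear form, arXiv:1206.6907.

[Wy16] B. J. Wyser, $K$-orbit closures on $G/B$ as universal degeneracy loci for flagged vector bundles splitting as direct sums, arXiv:1301.1713.

[WY17] B. J. Wyser and A. Yong, Polynomials for symmetric orbit closures in the flag variety, arXiv:1310.7271.
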